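\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\MI}{\mathcal I}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Concentration in arbitrary norms for unconditional log-concave random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lata{\l}a and Wojtaszczyk conjectured that every symmetric log-concave
measure satisfies the infimum convolution inequality with the optimal cost.
Lipschitz functions would then concentrate as well as linear ones, in every
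norm and at every scale. We prove the conjecture, with a constant independent
of the dimension, for unconditional measures whose coordinates have joint tails
of order $\exp(-|x|^\alpha)$ for some $\alpha>1$. This covers all subgaussian
unconditional measures. For an arbitrary unconditional log-concave measure on
$\R^n$ we obtain the conjectured concentration up to a factor
$\sqrt{\log\log n}$. Both results follow from one dimension-free transport
inequality. It is proved with a heat flow in which the speed of each coordinate
is limited by its size.
\end{abstract}

\section{Introduction}

Many estimates for log-concave random vectors say that a nonlinear function of
the vector has no heavier tails than its linear functions. Let $X$ be a
log-concave vector in $\R^n$, let $\|\cdot\|$ be a norm with dual norm
$\|\cdot\|_*$, and put
\[
\sigma_X(p)=\sup_{\|\theta\|_*\le1}\big(\E|\la\theta,X\ra|^p\big)^{1/p}.
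\]
For the Euclidean norm, Paouris' theorem \cite{Pa} gives
\begin{equation}\label{ws}
(\E\|X\|^p)^{1/p}\le C\big(\E\|X\|+\sigma_X(p)\big).
\end{equation}
Adamczak, Lata{\l}a, Litvak, Pajor and Tomczak-Jaegermann \cite{ALLPT} used the
same parameter to bound the largest coordinate projections of $X$ and the norms
of sub-matrices of log-concave matrices. They pointed to the question whether
\eqref{ws} holds for every norm, see also \cite{La}. Zhang \cite{Zh} recently
showed that it does.

Inequality \eqref{ws} is the weakest in a family of statements proposed by
Lata{\l}a and Wojtaszczyk \cite{LW}. It concerns norms only, and it does not
bound their fluctuations by $\sigma_X(p)$. Let $\mu$ be the law of a symmetric
log-concave $X$. Write $\Lambda(\theta)=\log\E e^{\la\theta,X\ra}$ and let
$\Lambda^*$ be its Legendre transform. The main conjecture of \cite{LW} is that,
with a universal $\beta$, all bounded measurable $f$ satisfy
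\begin{equation}\label{IC}
\int\exp\Big(\inf_y\Big\{f(y)+\Lambda^*\Big(\frac{x-y}\beta\Big)\Big\}\Big)
d\mu(x)\int e^{-f}d\mu\le1 .
\end{equation}
This is Maurey's property $(\tau)$ \cite{Ma} with the largest cost that linear
functions allow, up to scaling. The corresponding concentration statement is
\begin{equation}\label{CI}
\mu(A)\ge\tfrac12\quad\Longrightarrow\quad\mu(A+\beta Z_p)\ge1-e^{-p},
\qquad p\ge2,
\end{equation}
where $Z_p$ is the convex body with support function
$(\E|\la\theta,X\ra|^p)^{1/p}$. In terms of functions, it says that
$(\E|f(X)-\E f(X)|^p)^{1/p}\le C\beta\sigma_X(p)$ for every norm and every
$1$-Lipschitz $f$.

These inequalities were proved in \cite{LW} for product measures and for
$\ell_r^n$ balls. Two of their Euclidean consequences have now been established
in general. One is the Kannan--Lov\'asz--Simonovits conjecture, which is the
case $p=2$; see \cite{MZ} for unconditional measures and \cite{BKL} for all
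log-concave measures. The other is the logarithmic Sobolev inequality for
subgaussian log-concave measures \cite{OA}. Neither result sees the shape of
$Z_p$. The second one, for example, gives \eqref{CI} with $\sqrt pB_2^n$ in
place of $Z_p$, whereas for the cube $Z_p$ is equivalent to
$\sqrt pB_2^n\cap B_\infty^n$. Combining \cite{BKL} with \cite{LN} gives
\eqref{CI} with $\beta=Cn^{1/3}$. For unconditional measures there are weighted
Poincar\'e and transport inequalities \cite{Kl,CG,KM}, and removing the weights
by truncation costs a factor $\log n$.

We study \eqref{IC} and \eqref{CI} for unconditional vectors, that is, vectors
whose law is invariant under changes of signs of the coordinates. Our first
result needs no other assumption.

\begin{theorem}\label{thm:conc}
Let $X$ be an unconditional log-concave vector in $\R^n$, let $p\ge2$ and
$\beta=C\sqrt{\log\log(16+n/p)}$, where $C$ is an absolute constant. Then
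\eqref{CI} holds. Moreover, for every norm on $\R^n$, every function $f$ that
is $1$-Lipschitz in this norm and every $t\ge1$,
\[
\PP\big(|f(X)-\E f(X)|>\beta t\,\sigma_X(p)\big)\le2e^{-tp}.
\]
\end{theorem}

Linear functions show that $\sigma_X(p)$ is the correct scale. The iterated
logarithm disappears as soon as the coordinates have slightly lighter than
exponential tails. For isotropic $X$, $\alpha\in[1,2]$ and $K\ge1$, consider the
condition
\begin{equation}\label{A}
\E\exp\Big(\frac1K\sum_{i\in I}|X_i|^\alpha\Big)\le2^{|I|}
\qquad\text{for all }I\subset\{1,\dots,n\}.
\end{equation}
Every isotropic unconditional log-concave vector satisfies \eqref{A} with
$\alpha=1$ and an absolute $K$ (Lemma~\ref{lem:BN}). A subgaussian vector
satisfies it with $\alpha=2$, with $K$ depending only on the subgaussian
constant.

\begin{theorem}\label{thm:IC}
Let $X$ be an isotropic unconditional log-concave vector satisfying \eqref{A}
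with some $\alpha\in(1,2]$. Then \eqref{IC} and all conclusions of
Theorem~\ref{thm:conc} hold with $\beta=C_K/\sqrt{\alpha-1}$, where $C_K$
depends only on $K$.
\end{theorem}

These theorems do not settle the whole conjecture. We do not know how to remove
the iterated logarithm when $\alpha=1$, and our method uses unconditionality in
an essential way.

Both theorems follow from a transport inequality in which the dimension does
not appear. Put
\[
\omega_\alpha(x)=\big(1+(1+|x|)^{1-\alpha}\log(1+|x|)\big)^{1/2}.
\]

\begin{theorem}\label{thm:T}
Let $\mu$ be an isotropic unconditional log-concave measure satisfying
\eqref{A}. Let $\nu$ be a probability measure with finite relative entropy
$H(\nu|\mu)$. There is a coupling of $Y\sim\nu$ and $X\sim\mu$ such that
\[
\E\,\Lambda^*\bigg(\Big(\frac{Y_i-X_i}{C_K\,\omega_\alpha(Y_i)}\Big)_{i\le n}\bigg)
\le H(\nu|\mu).
\]
\end{theorem}

Let us describe the proof. Two kinds of displacement are cheap for $\Lambda^*$.
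The first are vectors with bounded coordinates and small Euclidean norm. The
second are coordinate projections $P_SX$, where the random set $S$ is small and
carries little information about $X$. We move $\nu$ to $\mu$ by a nonlinear heat
flow whose total displacement is dominated by averages of such vectors. For this
the speed of the $i$-th coordinate has to be limited by about $|x_i|$, and $S$ is
a random sample of the coordinates that move.

The main step is to bound the information in $S$. A logarithmic Sobolev
inequality would do it if the sampling probabilities were regular in all
directions. However, the flow gives almost no regularity in the directions where
the speed limit is reached. We therefore prove an entropy inequality,
Theorem~\ref{thm:ent}, in which derivatives in any prescribed set of directions
enter only logarithmically. The price is a term linear in the density, and after
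averaging over $S$ this term involves only derivatives that the flow controls.

Several ingredients come from earlier work. Transport inequalities were derived
from a gradient flow by Otto and Villani \cite{OV}, diffusions with bounded speed
appear in \cite{Br}, and our computation along the flow is of Bakry--\'Emery type
\cite{BE}. Coordinatewise changes of variables for unconditional measures were
used in \cite{Kl,KM,MZ}. The proof of Theorem~\ref{thm:ent} starts from
Cordero-Erausquin's proof \cite{CE} of the HWI inequality of \cite{OV}. The only
recent result that we use is the theorem of \cite{OA}.

Section~\ref{sec:prel} contains notation and basic estimates. The entropy
inequality is stated in Section~\ref{sec:new} and applied to random sets of
coordinates in Section~\ref{sec:sel}. Section~\ref{sec:flow} constructs the flow,
and Section~\ref{sec:main} proves the three theorems above. The results of
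Section~\ref{sec:new} are proved in Section~\ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:prel}

We write $|\cdot|$ for the Euclidean norm and for cardinality,
$[n]=\{1,\dots,n\}$, and $P_I$ for the coordinate projection onto $\R^I$. The
letters $C,c$ stand for positive absolute constants and $C_K$ for constants
depending only on $K$. Their values may change from line to line.

From now on $X$ is isotropic, unconditional and log-concave, with law $\mu$.
Isotropy is no restriction in Theorem~\ref{thm:conc}, because we may delete null
coordinates and rescale the others. An unconditional convex function is
nondecreasing in each $|x_i|$. This applies to the potential of $\mu$, to
$\Lambda$ and $\Lambda^*$, and to the norm $\|\cdot\|_{Z_p}$ with unit ball
$Z_p$. The density of $X_i$ is maximal at $0$, where it lies between $c$ and $C$,
and $\E|X_i|\ge c$. By \cite[Proposition 3.8]{LW},
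\begin{equation}\label{mom}
(\E|\la\theta,X\ra|^q)^{1/q}\le\frac qp\,(\E|\la\theta,X\ra|^p)^{1/p}
\qquad\text{for }q\ge p\ge2 .
\end{equation}

We put $\Ent_\mu(\rho)=\int\rho\log(\rho/\!\int\!\rho\,d\mu)\,d\mu$ and
$H(\nu|\mu)=\Ent_\mu(d\nu/d\mu)$. Differential entropy is denoted by $h$ and
mutual information by $\MI$. We often use the inequality
\begin{equation}\label{gibbs}
\int\psi\,d\nu\le H(\nu|\mu)+\log\int e^\psi d\mu .
\end{equation}
If $Y\sim\nu$, $S$ is a discrete random variable and $\nu_S$ is the conditional
law of $Y$ given $S$, then
\begin{equation}\label{chain}
\E H(\nu_S|\mu)=H(\nu|\mu)+\MI(S;Y).
\end{equation}

The next lemma is a form of an inequality of Bobkov and Nazarov \cite{BN}.

\begin{lemma}\label{lem:BN}
Condition \eqref{A} holds with $\alpha=1$ and an absolute constant $K=K_0$.
\end{lemma}

\begin{proof}
The function $F(t)=\PP(|X_i|\ge t_i\text{ for all }i)$ is log-concave on
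$\R_+^n$ and $F(0)=1$. Two-dimensional marginals have bounded densities, so
$1-F(\eps t)\ge c\eps\sum t_i-o(\eps)$. Hence
$F(t)\le\liminf_{\eps\to0}F(\eps t)^{1/\eps}\le e^{-c\sum t_i}$. Now write
$e^{c|X_i|/2}=1+\int_0^{|X_i|}\frac c2e^{ct/2}dt$, multiply over $i\in I$ and
take expectations.
\end{proof}

Condition \eqref{A} implies the same condition for smaller $\alpha$, with $3K$ in
place of $K$. We may therefore assume that $1\le\alpha\le3/2$, and we put
\[
\gamma=2/\alpha-1\in[1/3,1].
\]
Since $e^{\lambda u}\le1+\lambda e^u$ for $\lambda\in[0,1]$, condition \eqref{A}
gives
\begin{equation}\label{Alam}
\E\exp\Big(\frac1K\sum_i\lambda_i|X_i|^\alpha\Big)\le
\exp\Big(2\sum_i\lambda_i\Big),\qquad\lambda\in[0,1]^n .
\end{equation}

\begin{lemma}\label{lem:cost}
{\rm(i)} If $\|v\|_\infty\le1$, then $\Lambda^*(cv)\le|v|^2$.

{\rm(ii)} For $p\ge2$ and all $v$ we have $\|v\|_{Z_p}\le C(1+\Lambda^*(v)/p)$.

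{\rm(iii)} If $Y\sim\nu$ and $S$ is a random subset of $[n]$, then
\[
\E\Lambda^*(P_SY/2)+\E\sum_{i\in S}|Y_i|\le
C\big(H(\nu|\mu)+\MI(S;Y)+\E|S|\big).
\]
\end{lemma}

\begin{proof}
(i) By Jensen's inequality $\Lambda(\theta)\ge\sum\log\cosh(\theta_i\E|X_i|)$.
The Legendre transform of $\log\cosh$ is at most $x^2$ on $[-1,1]$.

(ii) If $\E|\la\theta,X\ra|^p\le1$, then \eqref{mom} and the exponential series
give $\Lambda(cp\theta)\le p$. Thus $cp\la\theta,v\ra\le p+\Lambda^*(v)$.

(iii) Fix $I\ne\emptyset$ and $t>0$. The restriction of $\Lambda^*$ to $\R^I$ is
the Cram\'er transform of $P_IX$. Let $B=\{v\in\R^I:\Lambda^*(v)\le t\}$, and take
a $1/2$-net of the polar body $B^\circ$, in its own norm, with at most $5^{|I|}$
points. If $v\notin2B$, then $\la u,v\ra>1$ for some $u$ in the net. The
half-space $\{\la u,\cdot\ra>1\}$ misses $B$, so by Chernoff's bound it has
probability at most $e^{-t}$. Thus
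$\PP(\Lambda^*(P_IX/2)>t)\le5^{|I|}e^{-t}$, and integration gives
\[
\E\exp\big(\tfrac12\Lambda^*(P_IX/2)\big)\le2\cdot5^{|I|/2}\le5^{|I|}.
\]
Apply \eqref{gibbs} conditionally on $S=I$, using this bound and
Lemma~\ref{lem:BN}. Then average over $I$ and use \eqref{chain}.
\end{proof}

We shall need the following result, in which $W_2$ is the quadratic Wasserstein
distance.

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{OA}}]\label{thm:OA}
Let $\eta$ be a centered log-concave probability measure with a density on
$\R^n$. Assume that $\int\exp(\la\theta,x\ra^2/a^2)\,d\eta\le2$ for all unit
vectors $\theta$. Then $W_2(\nu,\eta)^2\le Ca^2H(\nu|\eta)$ for every probability
measure $\nu$ with finite second moment.
\end{theorem}

\section{New entropy bounds for unconditional vectors}\label{sec:new}

The two results of this section are proved in Section~\ref{sec:proofs}. In both,
$X$ satisfies \eqref{A}. The first says that a power change of variables brings
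us within the scope of Theorem~\ref{thm:OA}.

\begin{prop}\label{prop:T2}
Let $\eta$ be the law of $(|X_i|^{\alpha/2})_{i\le n}$. Then
$W_2(\nu,\eta)^2\le C_KH(\nu|\eta)$ for every probability measure $\nu$ with
finite second moment.
\end{prop}

Let $S\subset[n]$, and let $u_j\ge1$ be numbers with $u_j=1$ for $j\notin S$.
Define the quadratic form
\begin{align*}
\mathcal E_{S,u}(g)={}&\sum_{j=1}^n\frac1{u_j^2}
\int(1+|x_j|)^{2-\alpha}(\partial_jg)^2d\mu\\
&+\sum_{j\in S}\int\big((2+\log u_j)g^2+x_j\partial_j(g^2)\big)d\mu .
\end{align*}
Our main tool is the following inequality.

\begin{theorem}\label{thm:ent}
For all such $S,u$ and all $g\in C_c^\infty(\R^n)$,
\[
\Ent_\mu(g^2)\le C_K\,\mathcal E_{S,u}(g).
\]
\end{theorem}

\noindent{\bf Remark.} Taking $S=\emptyset$ and $\alpha=1$, we see that every
isotropic unconditional log-concave measure satisfies
$\Ent_\mu(g^2)\le C\sum_j\int(1+|x_j|)(\partial_jg)^2d\mu$. For general $S$ it is
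essential that $x_j\partial_j(g^2)$ appears without an absolute value.

\section{Random sets of coordinates}\label{sec:sel}

In this section and the next we assume that $\mu$ is \emph{regular}. By this we
mean that its density is $e^{-V}$ restricted to an unconditional ellipsoid, where
$V$ is smooth, convex and unconditional on $\R^n$.

We use the coordinates $z$ given by $x_i=\varphi(z_i)$, where
\[
\ell(z)=\sqrt{1+z^2},\qquad\varphi(z)=\int_0^z\ell(s)^\gamma ds .
\]
Up to absolute constants,
\begin{equation}\label{phi}
1+|\varphi|\asymp\ell^{1+\gamma},\qquad
(1+|\varphi|)^{2-\alpha}\asymp(\varphi')^2,\qquad
(1+|\varphi|)^{1-\alpha}\asymp\ell^{\gamma-1}.
\end{equation}
Also $\kappa=\varphi/\varphi'$ satisfies $|\kappa(z)|\le|z|$. We keep the letters
$\mu,\nu$ for the measures in the new coordinates. Then $\mu$ has density
$e^{-U}$ on a smooth bounded convex domain $\Omega$, where
\[
U(z)=V(\varphi(z_1),\dots,\varphi(z_n))-\gamma\sum_i\log\ell(z_i).
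\]
The first term is convex, because $|\varphi|$ is convex and $V$ is convex and
nondecreasing in each $|x_i|$. Hence $\nabla^2U\ge-\mathrm{Id}$.

Let $\Phi(r)=\int_0^r\arctan s\,ds$, so that $\Phi(r)\asymp\min(r^2,|r|)$. Fix
$\tau\in(0,1]$ and a probability measure $\nu=e^f\mu$, with $f$ smooth on
$\overline\Omega$. Put
\[
w=\nabla f,\qquad f_{ij}=\partial_i\partial_jf,\qquad
L_i=(\tau^{-1}+z_i^2)^{1/2},\qquad r_i=w_i/L_i,
\]
\begin{equation}\label{JG}
J=\int\sum_iL_i^2\Phi(r_i)\,d\nu,\qquad
\Gamma=\int\sum_{i,j}\frac{f_{ij}^2}{(1+r_i^2)(1+r_j^2)}\,d\nu .
\end{equation}

\begin{prop}\label{prop:sel}
Let $Z\sim\nu$ and $\lambda\ge\tau$. Given $Z$, put each $i$ into a random set
$\xi$ independently, with probability $q_i=\lambda w_i^2/(1+\lambda w_i^2)$
evaluated at $Z$. Then
\[
H(\nu|\mu)+\MI(\xi;Z)\le C_K(J+\lambda\Gamma).
\]
\end{prop}

\begin{proof}
Consider the unit vectors $A(r)\in\ell_2$ and $B(y)\in\R^2$ given by
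\[
A_k(r)=\frac{r^k}{(1+r^2)^{(k+1)/2}}\quad(k\ge0),\qquad
(B_0(y),B_1(y))=\frac{(1,y)}{\sqrt{1+y^2}} .
\]
The weights $A_k^2$ form the geometric distribution with mean $r^2$ and variance
$r^2(1+r^2)$, and $A_k'=A_k(k-r^2)/(r(1+r^2))$. Hence $|A'(r)|^2=(1+r^2)^{-1}$.
Also $|B'(y)|^2\le(1+y^2)^{-1}$, and
\begin{equation}\label{Ak}
\sum_k\frac{A_k^2}{(1+k)^2}\le\frac C{1+r^2},\qquad
\sum_k\frac{(A_k')^2}{(1+k)^2}\le\frac C{(1+r^2)^2}.
\end{equation}
The first bound holds because $A_k^2\le(1+r^2)^{-1}$. The second is clear for
$|r|\le1$. For $|r|\ge1$ it follows from the first one and
$(k-r^2)^2\le k^2+r^4$.

For $k\in\{0,1,2,\dots\}^n$ and $e\in\{0,1\}^n$ let
\[
g_{k,e}=\exp(f/2)\prod_iA_{k_i}(r_i)B_{e_i}(\sqrt\lambda\,w_i).
\]
The functions $g_{k,e}^2$ define a joint law of $(Z,k,e)$, in which $e$ is the
indicator of $\xi$. By \eqref{chain},
\[
H(\nu|\mu)+\MI(\xi;Z)\le\sum_{k,e}\Ent_\mu(g_{k,e}^2).
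\]
Apply Theorem~\ref{thm:ent} to $g_{k,e}$ with $S=\{j:k_j\ge1\}$ and $u_j=1+k_j$.
Given $Z$, the event $j\in S$ has probability $\vartheta_j=r_j^2/(1+r_j^2)$, and
the mean of $\log u_j$ is at most $\log(1+r_j^2)$. By \eqref{phi} and
$x_j\partial_{x_j}=\kappa(z_j)\partial_{z_j}$, the sum of the entropies is at most
$C_K(\Sigma_1+\Sigma_2+|\Sigma_3|)$, where
\[
\Sigma_1=\sum_j\sum_{k,e}\int\frac{(\partial_jg_{k,e})^2}{(1+k_j)^2}\,d\mu,\qquad
\Sigma_2=\sum_j\int\big(2\vartheta_j+\log(1+r_j^2)\big)d\nu,
\]
\[
\Sigma_3=\sum_j\int\kappa(z_j)(w_j\vartheta_j+\partial_j\vartheta_j)\,d\nu .
\]
Since $L_j\ge1$, we have $\Sigma_2\le CJ$. For the other two terms we use
\begin{equation}\label{dr}
|\partial_jr_i|\le\frac{|f_{ij}|+\delta_{ij}|r_i|}{L_i},\qquad
L_i^{-2}\le\lambda,\qquad r_i^2\le\lambda w_i^2 .
\end{equation}

The vector $(g_{k,e})_{k,e}$ equals $\exp(f/2)A(r_j)\otimes R_j$, where $R_j$ is
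the tensor product of the other $2n-1$ unit vectors. A unit vector is orthogonal
to its derivative, so $|\partial_jR_j|^2$ is the sum of the squared norms of the
derivatives of the factors. With \eqref{Ak} this gives
\[
\sum_{k,e}\frac{(\partial_jg_{k,e})^2}{(1+k_j)^2}\le
\frac{C\exp(f)}{1+r_j^2}\Big(w_j^2+\sum_i\frac{(\partial_jr_i)^2}{1+r_i^2}
+\sum_i\frac{\lambda f_{ij}^2}{1+\lambda w_i^2}\Big).
\]
We have $w_j^2/(1+r_j^2)=L_j^2\vartheta_j\le CL_j^2\Phi(r_j)$. Hence \eqref{dr}
yields $\Sigma_1\le C(J+\lambda\Gamma)$.

Finally, $|\kappa(z_j)|\le L_j$ and $L_j|w_j|\vartheta_j\le CL_j^2\Phi(r_j)$. By
\eqref{dr},
\[
L_j|\partial_j\vartheta_j|\le\frac{2|r_j|(|f_{jj}|+|r_j|)}{(1+r_j^2)^2}
\le\frac{\lambda f_{jj}^2}{(1+r_j^2)^2}+(L_j^2+2)\vartheta_j .
\]
Thus $|\Sigma_3|\le C(J+\lambda\Gamma)$.
\end{proof}

\section{A heat flow with limited speed}\label{sec:flow}

Fix $\delta,\eps\in(0,1/2)$. For $t\ge\delta$ use the notation above with
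$\tau=\tau(t)=t/(1+t)$, and put
\[
N(t,z,w)=\sum_iL_i^2\Phi(w_i/L_i)+\frac\eps2|w|^2,\qquad
b_i=\partial_{w_i}N=L_i\arctan r_i+\eps w_i .
\]
The term with $\eps$ serves only to make the equation uniformly parabolic. Let
$\nu=e^{f_\delta}\mu$ be a probability measure, where $f_\delta$ is smooth and
constant near $\partial\Omega$. With $b=b(t,z,\nabla f)$ and $\mathbf n$ the outer
normal, consider
\begin{equation}\label{pde}
\partial_tf=\dv b+\la b,\nabla f-\nabla U\ra\quad\text{in }\Omega,\qquad
\la b,\mathbf n\ra=0\quad\text{on }\partial\Omega .
\end{equation}
The coefficients are smooth. The matrix $\partial b/\partial w$ has eigenvalues in
$[\eps,1+\eps]$, the derivatives of $b$ in $t$ and $z$ are bounded, and the lower
order term grows at most quadratically in $\nabla f$. Constants are solutions, so
the maximum principle bounds $f$. The initial datum satisfies all compatibility
conditions. By the classical theory of the conormal problem for quasilinear
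uniformly parabolic equations (\cite{Li1}, \cite[Chapter XIII]{Li2}), there is a
smooth solution on $[\delta,\infty)\times\overline\Omega$.

Equation \eqref{pde} is the continuity equation for $\nu_t=e^{f_t}\mu$ with
velocity $-b$. Let $J(t)$ and $\Gamma(t)$ be given by \eqref{JG} for $\nu_t$, and
set
\[
H(t)=H(\nu_t|\mu),\qquad
\mathcal J(t)=\int N\,d\nu_t=J(t)+\frac\eps2\int|w|^2d\nu_t .
\]

\begin{lemma}\label{lem:bochner}
We have $H'\le-\mathcal J$ and $\mathcal J'\le C\mathcal J-\Gamma/2$.
\end{lemma}

\begin{proof}
Integration by parts gives $H'=-\int\la b,w\ra d\nu_t$, and $\la b,w\ra\ge N$ by
convexity.

Write $\dv_tv=\dv v+\la v,\nabla f-\nabla U\ra$, so that $\partial_tf=\dv_tb$. Let
$N_t$ and $N_z$ be the partial derivatives of $N$ at fixed $w$. Then
\begin{align*}
\mathcal J'&=\int\big(N_t+\la b,\nabla\dv_tb\ra+N\dv_tb\big)d\nu_t\\
&=\int\big(N_t+\la b,\nabla\dv_tb\ra-\la b,N_z\ra-\la\nabla^2f\,b,b\ra\big)d\nu_t .
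\end{align*}
If $Db$ denotes the Jacobian of $z\mapsto b(t,z,\nabla f(z))$, then
\[
\la b,\nabla\dv_tb\ra=\dv_t(Db\,b)-\tr(Db)^2-\la\nabla^2(U-f)\,b,b\ra .
\]
The field $b$ is tangent to the boundary of the convex set $\Omega$, so
$\la Db\,b,\mathbf n\ra\le0$ there. Therefore
\begin{equation}\label{Jprime}
\mathcal J'\le\int\big(N_t-\la b,N_z\ra+|b|^2-\tr(Db)^2\big)d\nu_t .
\end{equation}

The derivative of $L^2\Phi(w/L)$ in $L$ is $L(2\Phi(r)-r\Phi'(r))$. It lies in
$[0,2L\Phi(r)]$, because $\Phi'$ is concave on $\R_+$. Since $L_i$ decreases in
$t$, we get $N_t\le0$. Moreover $|N_{z_i}|\le2L_i\Phi(r_i)\le4|w_i|$ and
$|b_i|\le2L_i+\eps|w_i|$, so $|\la b,N_z\ra|\le CN$. Clearly $|b|^2\le CN$.

Finally $\partial_jb_i=d_if_{ij}+\delta_{ij}\chi_i$, where
$d_i=(1+r_i^2)^{-1}+\eps$ and $|\chi_i|\le C\min(1,|r_i|)$. Hence
\[
\tr(Db)^2=\sum_{i\ne j}d_id_jf_{ij}^2+\sum_i(d_if_{ii}+\chi_i)^2
\ge\frac12\sum_{i,j}d_id_jf_{ij}^2-CN .
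\]
Substituting these bounds in \eqref{Jprime} completes the proof.
\end{proof}

\begin{prop}\label{prop:decay}
There is $a\in(0,1]$, depending only on $K$, such that
\[
\int_\delta^\infty e^{at}\mathcal J\,dt+
\int_{2\delta}^\infty e^{at}\tau\Gamma\,dt\le C_KH(\nu|\mu).
\]
Moreover $H(t)\to0$ as $t\to\infty$.
\end{prop}

\begin{proof}
Let $\psi(t)=\min(t-\delta,1)$ and $\mathcal L=C_1H+\psi\mathcal J$. If $C_1$ is a
large absolute constant, Lemma~\ref{lem:bochner} gives
$\mathcal L'\le-\frac12(\mathcal J+\psi\Gamma)$. Thus $\mathcal L(2\delta)$ and
$\int_\delta^{2\delta}\mathcal J\,dt$ are at most $CH(\nu|\mu)$.

For $t\ge2\delta$ we have $\tau\le2\psi$. Proposition~\ref{prop:sel} with
$\lambda=\tau$ then gives $\mathcal L\le C_K(\mathcal J+\psi\Gamma)$. So for small
enough $a$,
\[
(e^{at}\mathcal L)'\le-\tfrac14e^{at}(\mathcal J+\psi\Gamma),\qquad t\ge2\delta .
\]
Both claims follow by integration.
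\end{proof}

\section{Transport and concentration inequalities}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:T}}

Assume first that $\mu$ and $\nu$ are as in Section~\ref{sec:flow}, and write
$H=H(\nu|\mu)$. Take $\delta$ so small that $2\delta\ell(z_i)^2\le1$ on $\Omega$.
Let $Z(\delta)\sim\nu$ and $\dot Z=-b$, so that $Z(t)\sim\nu_t$. Since
$|b|^2\le CN$, Proposition~\ref{prop:decay} shows that $Z(\infty)$ exists almost
surely and has law $\mu$. In the original coordinates our coupling is
\[
Y_i=\varphi(Z_i(\delta)),\qquad X_i=\varphi(Z_i(\infty)).
\]

Let $\lambda(t)=e^{at}\tau(t)$, and let $q_i$ be as in Proposition~\ref{prop:sel}.
Put $m_i=\min(|w_i|,L_i)$. Integrating along the trajectory, define
\[
Q_i=\int_{2\delta}^\infty q_i\,dt,\qquad
E_i=\int_\delta^\infty m_i^2\,dt,\qquad
\zeta_i=\eps\int_\delta^\infty|w_i|\,dt .
\]
We have $m_i^2\le CL_i^2\Phi(r_i)$. Also $q_i\le\lambda m_i^2$, because
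$\lambda L_i^2\ge1$. Proposition~\ref{prop:decay} and the Cauchy--Schwarz
inequality give
\begin{equation}\label{QE}
\E\sum_i(Q_i+E_i)\le C_KH,\qquad\E\sum_i\zeta_i^2\le C_K\eps H .
\end{equation}

\medskip\noindent{\bf Step I. A cheap vector.}
Let $M_i=\min(1,Q_i)(1+|X_i|+|Y_i|)$. We claim that
\begin{equation}\label{M}
\E\Lambda^*(cM)+\E\sum_iM_i\le C_KH .
\end{equation}
For $k=0,1,\dots$ choose $t_k$ uniformly in $[2\delta+k,2\delta+k+1]$. Then choose
a set $\xi_k$ as in Proposition~\ref{prop:sel}, at time $t_k$ and at the point
$Z(t_k)$. Given $Z(\delta)$, these choices are made independently for different
$k$. Let $S=\bigcup_k\xi_k$. Mutual information is subadditive for conditionally
independent observations. Hence Propositions~\ref{prop:sel} and \ref{prop:decay}
give
\[
\MI(S;Y)\le\sum_k\MI\big((t_k,\xi_k);Z(\delta)\big)
\le C_K\int_{2\delta}^\infty(J+\lambda\Gamma)\,dt\le C_KH .
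\]
As $X$ is a function of $Y$, we also have $\MI(S;X)\le C_KH$. By \eqref{QE},
$\E|S|\le C_KH$. Finally
$\PP(i\in S\,|\,Y)\ge1-e^{-Q_i}\ge\frac12\min(1,Q_i)$, so
\[
M_i\le2\,\E\big[\mathbf 1_{\{i\in S\}}(1+|X_i|+|Y_i|)\,\big|\,Y\big].
\]
Now \eqref{M} follows from the monotonicity and convexity of $\Lambda^*$ and from
Lemma~\ref{lem:cost}. We apply part (i) to the indicator of $S$ and part (iii) to
both $X$ and $Y$.

\medskip\noindent{\bf Step II. The displacement.}
Put $D_i=M_i+\min(1,\sqrt{M_i})+\min(1,\sqrt{E_i})$. By \eqref{QE}, \eqref{M} and
Lemma~\ref{lem:cost}(i), $\E\Lambda^*(cD)\le C_KH$. By convexity this gives
\begin{equation}\label{D}
\E\Lambda^*(D/C_K)\le H .
\end{equation}
We show that
\begin{equation}\label{disp}
|Y_i-X_i|\le C_K\,\omega_\alpha(Y_i)D_i+C'\zeta_i,
\end{equation}
where $C'$ may depend on $K$ and $\Omega$, but not on $\eps$.

This is obvious if $Q_i>1$ or $\zeta_i>1$, so assume that both are at most $1$. Let
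$\ell=\ell(Z_i(t))$, $\ell_0=\ell(Z_i(\delta))$ and
$t_*=\ell_0^{-2}\in[2\delta,1]$. We have $|\dot Z_i|\le2m_i+\eps|w_i|$ and
\begin{equation}\label{m}
m_i\le\ell+t^{-1/2},\qquad m_i\le C\big(q_i\ell+\sqrt{q_i/\lambda}\big).
\end{equation}
The first bound holds because $L_i^2=\ell^2+1/t$. For the second, if
$\lambda w_i^2\le1$ then $w_i^2\le2q_i/\lambda$. Otherwise $q_i\ge1/2$, and we use
the first bound together with $t^{-1/2}\le C(1+\lambda^{-1/2})$. By the
Cauchy--Schwarz inequality,
\[
\int_{t_*}^\infty\sqrt{q_i/\lambda}\,dt\le
\Big(Q_i\int_{t_*}^\infty\frac{dt}\lambda\Big)^{1/2}
\le C_K\sqrt{Q_i\log(e\ell_0^2)}\le C_K\ell_0 .
\]
Use the first bound of \eqref{m} before time $t_*$ and the second one after it.
Since $|\dot\ell|\le|\dot Z_i|$, Gronwall's lemma gives $\ell\le C_K\ell_0$ at all
times. In particular $\int_\delta^{t_*}m_i\,dt\le C_K/\ell_0$. The same integral is
also at most $\sqrt{t_*E_i}=\sqrt{E_i}/\ell_0$. As $\varphi'=\ell^\gamma$, we obtain
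\[
|Y_i-X_i|\le C_K\ell_0^\gamma\Big(\frac{\min(1,\sqrt{E_i})}{\ell_0}+\ell_0Q_i
+\sqrt{Q_i\log(e\ell_0^2)}+\zeta_i\Big).
\]
By \eqref{phi}, $\ell_0^{1+\gamma}Q_i\le CM_i$ and
$\ell_0^{\gamma-1}\log(e\ell_0^2)\le C\omega_\alpha(Y_i)^2$. Since $\gamma\le1$ and
$\sqrt{M_i}\le D_i$, this proves \eqref{disp}.

\medskip\noindent{\bf Step III. Approximation.}
Move each $X_i$ towards $Y_i$ by at most $C'\zeta_i$, so that \eqref{disp} holds
without its last term. By \eqref{D} the resulting pair satisfies the inequality of
the theorem. Let $\eps\to0$ and take a weak limit of these pairs. By \eqref{QE} it
is a coupling of $\nu$ and $\mu$, and the inequality persists because $\Lambda^*$
is lower semicontinuous.

For general $\mu$, convolve it with a small Gaussian, condition on a large ball
and rescale the coordinates. This gives regular isotropic measures $\mu_k\to\mu$
that satisfy \eqref{A} with constant $CK$, and
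$\limsup_k\Lambda_{\mu_k}(\theta/2)\le\Lambda(\theta)$ for all $\theta$.
Consequently $\liminf_k\Lambda_{\mu_k}^*(2v_k)\ge\Lambda^*(v)$ whenever $v_k\to v$.
Suppose that $\nu\propto e^f\mu$ with $f\in C_c^\infty(\R^n)$. Then
$\nu_k\propto e^f\mu_k$ converge to $\nu$ and $H(\nu_k|\mu_k)\to H(\nu|\mu)$. A weak
limit of the couplings of $\nu_k$ and $\mu_k$ has the required property. Finally,
every $\nu$ of finite entropy is a weak limit of measures of this form, with
convergence of the entropies. \qed

\subsection{Proofs of Theorems \ref{thm:conc} and \ref{thm:IC}}

Let $\beta_p=C\sqrt{\log\log(16+n/p)}$ in the setting of Theorem~\ref{thm:conc},
and $\beta_p=C_K/\sqrt{\alpha-1}$ in the setting of Theorem~\ref{thm:IC}.

\begin{lemma}\label{lem:W1}
If $p\ge2$ and $H(\nu|\mu)\le p$, then the coupling of Theorem~\ref{thm:T}
satisfies $\E\|Y-X\|_{Z_p}\le\beta_p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cost}(ii), the vector $v_i=(Y_i-X_i)/\omega_\alpha(Y_i)$ satisfies
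$\E\|v\|_{Z_p}\le C_K$. For $\alpha>1$ this is enough, since
$\omega_\alpha\le C/\sqrt{\alpha-1}$.

Let $\alpha=1$, $K=K_0$ and $p\le n$. Put $u=2K_0\log(2n/p)$ and
$S(x)=\{i:|x_i|\ge u\}$. By Lemma~\ref{lem:BN},
\[
\int e^{u|S(x)|/(2K_0)}d\mu\le\sum_{I\subset[n]}e^{-u|I|/(2K_0)}2^{|I|}
=(1+p/n)^n\le e^p .
\]
So by \eqref{gibbs} the set $S=S(Y)$ satisfies $\E|S|\log(2n/p)\le2p$. Compare its
law with the weights $(p/n)^{|I|}(1+p/n)^{-n}$. This shows that its Shannon
entropy is at most $3p$, and hence so are $\MI(S;X)$ and $\MI(S;Y)$. By
Lemma~\ref{lem:cost}(ii) and (iii), $\E\|P_SX\|_{Z_p}+\E\|P_SY\|_{Z_p}\le C$. It
remains to note that
\[
\|Y-X\|_{Z_p}\le\omega_1(u)\|v\|_{Z_p}+\|P_SX\|_{Z_p}+\|P_SY\|_{Z_p}.
\]
For $p>n$ use $S=[n]$.
\end{proof}

Let $\mu(A)\ge1/2$, and let $B$ be the complement of $A+3\beta_pZ_p$. Suppose that
$\mu(B)\ge e^{-p}$. Apply the lemma to $\mu(\cdot\,|A)$ and to $\mu(\cdot\,|B)$, and
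glue the two couplings along $X$. We find points of $A$ and $B$ at
$\|\cdot\|_{Z_p}$-distance at most $2\beta_p$, which is impossible. This proves
\eqref{CI}.

Now let $f$ be $1$-Lipschitz for a norm $\|\cdot\|$. By \eqref{mom},
\[
\|v\|\le\sigma_X(tp)\|v\|_{Z_{tp}}\le t\sigma_X(p)\|v\|_{Z_{tp}} .
\]
Suppose that the set $\{f-\int f\,d\mu>\beta_pt\sigma_X(p)\}$ has measure at least
$e^{-tp}$, and let $\nu$ be $\mu$ conditioned on it. The lemma, used with $tp$ in
place of $p$, gives $\int f\,d\nu-\int f\,d\mu\le\beta_{tp}t\sigma_X(p)$. This is a
contradiction, because $\beta_{tp}\le\beta_p$. The same argument applies to $-f$.

It remains to prove \eqref{IC} for $\alpha>1$. Let $\nu_1,\nu_2$ have finite entropy,
and glue the couplings of Theorem~\ref{thm:T} along $X$. By convexity we obtain
$Y^1\sim\nu_1$ and $Y^2\sim\nu_2$ with
\[
\E\Lambda^*\big((Y^1-Y^2)/\beta\big)\le H(\nu_1|\mu)+H(\nu_2|\mu),
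\qquad\beta=C_K/\sqrt{\alpha-1}.
\]
If $g(x)$ denotes the infimum in \eqref{IC}, it follows that
\[
\Big(\int g\,d\nu_1-H(\nu_1|\mu)\Big)+\Big(-\int f\,d\nu_2-H(\nu_2|\mu)\Big)\le0 .
\]
For $\nu_1\propto e^g\mu$ and $\nu_2\propto e^{-f}\mu$ this is \eqref{IC}. \qed

\medskip\noindent{\bf Remark.} The argument also works for seminorms. The tail
estimates therefore pass to linear images of $X$, with the same $\beta$. In
particular they apply to sums of independent log-concave vectors, each
unconditional in its own basis. In that case $n$ is the sum of the dimensions.

\section{Proofs of the results of Section \ref{sec:new}}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:T2}}

Let $e^{-V}$ be the density of $X$ and $s_i=|X_i|^{\alpha/2}$. Up to an additive
constant, the potential of $\eta$ is
\[
V(s_1^{2/\alpha},\dots,s_n^{2/\alpha})-\gamma\sum_i\log s_i .
\]
The first term is convex, so $\eta$ is log-concave. By Theorem~\ref{thm:OA} it is
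enough to prove that
\begin{equation}\label{subg}
\log\E e^{\la\theta,s-\E s\ra}\le C_K|\theta|^2\qquad\text{for all }\theta .
\end{equation}
By the Cauchy--Schwarz inequality we may treat the small and the large coordinates
of $\theta$ separately.

Assume that $\theta_i^2\le1/(3K)$ for all $i$. Let
$\Psi(t)=\log\E e^{t\la\theta,s-\E s\ra}$ and
$\eta_t\propto e^{t\la\theta,s\ra}\eta$. The potential of $\eta_t$ has Hessian at
least $\gamma\operatorname{diag}(s_i^{-2})$. The Brascamp--Lieb variance inequality
\cite{BL}, followed by \eqref{gibbs} and \eqref{Alam} with $\lambda_i=3K\theta_i^2$,
gives
\[
\Psi''(t)\le3\int\sum_i\theta_i^2s_i^2\,d\eta_t\le H(\eta_t|\eta)+6K|\theta|^2 .
\]
For $t\le1$ we have
$H(\eta_t|\eta)=\int_0^tu\Psi''(u)\,du\le\frac12\max_{[0,1]}\Psi''$. Hence
$\Psi''\le12K|\theta|^2$ on $[0,1]$, and \eqref{subg} follows.

Assume now that $\theta_i^2\ge1/(3K)$ on the support $I$ of $\theta$. Since
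$\E s_i\le1$, we have $\theta_i(s_i-\E s_i)\le s_i^2/K+C_K\theta_i^2$ for $i\in I$.
Also $|I|\le3K|\theta|^2$. So \eqref{subg} follows from \eqref{A}. \qed

\subsection{Proof of Theorem \ref{thm:ent}}

For fixed $g$, both sides are continuous under weak convergence of $\mu$. After
convolving with a small Gaussian and rescaling, we may assume that the potential
$V$ is smooth on $\R^n$ with bounded Hessian. Integration by parts gives
\begin{equation}\label{vir}
\int\big(g^2+x_j\partial_j(g^2)\big)d\mu=\int x_j\partial_jV\,g^2d\mu\ge0 .
\end{equation}
Let $\mu_+$ be the law of $(|X_i|)_i$, and let $\mathcal E_+$ be the form
$\mathcal E_{S,u}$ with $\mu_+$ in place of $\mu$. Formula \eqref{vir} holds for
$\mu_+$ as well.

\medskip\noindent{\bf Step I. The orthant.}
We prove that $\Ent_{\mu_+}(g^2)\le C_K\mathcal E_+(g)$. Let $\rho$ be a probability
density with respect to $\mu_+$ that is proportional to $g^2+\eps$. At the end we
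let $\eps\to0$. Write $H=\Ent_{\mu_+}(\rho)$.

We use the coordinates $y=(x_j)_{j\in S}$ and $s=(x_j^{\alpha/2})_{j\notin S}$. In
them $\mu_+$ has density $e^{-W}$, where
\[
W(y,s)=V(y,s^{2/\alpha})-\gamma\sum_{j\notin S}\log s_j+\text{const}
\]
is convex and nondecreasing in each $y_j$. Let $(y,s)$ be a random point with
density $\varrho=\rho e^{-W}$, and let $\bar\varrho$ be the density of $s$. Let $T$
be the Brenier map from $\bar\varrho$ to the $s$-marginal of $\mu_+$.
Proposition~\ref{prop:T2}, applied to $P_{S^c}X$, gives
\begin{equation}\label{Ts}
\E|s-T(s)|^2\le C_KH .
\end{equation}
Given $(y,s)$, draw $y'$ from the conditional law under $\mu_+$ of the first block
of coordinates, given that the second block equals $T=T(s)$. Then $(y',T)$ has
density $e^{-W}$, so $\E W(y',T)=h(y',T)$. Since $H=\E W(y,s)-h(y,s)$, convexity
gives
\begin{equation}\label{H1}
H\le h(y',T)-h(y,s)+\E\la\nabla_yW,y-y'\ra+\E\la\nabla_sW,s-T\ra,
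\end{equation}
with the gradients taken at $(y,s)$.

We have $\nabla_sW=\nabla_s\log\rho-\nabla_s\log\varrho$ and
$\E[\nabla_s\log\varrho\,|\,s]=\nabla\log\bar\varrho$. Let $DT$ be the almost
everywhere derivative of $T$. As in \cite{CE},
\begin{align*}
-\int\la\nabla\bar\varrho,s-T\ra\,ds&\le\E\tr(\mathrm{Id}-DT)\\
&\le-\E\log\det DT=h(s)-h(T).
\end{align*}
Here we used that the distributional divergence of $T$ dominates $\tr DT$, and the
Monge--Amp\`ere equation \cite{Mc}. The integration by parts has no boundary term.
Indeed, $T$ has all moments and $\bar\varrho$ vanishes like $s_j^\gamma$ on the faces
of the orthant. So the gradients of the usual cut-off functions tend to $0$ in
$L^r(\bar\varrho)$ for $1<r<1+\gamma$. Thus \eqref{H1} becomes
\begin{equation}\label{H2}
H\le h(y'|T)-h(y|s)+\E\la\nabla_yW,y-y'\ra+\E\la\nabla_s\log\rho,s-T\ra .
\end{equation}

Each $y_j'$ is distributed as $|X_j|$. Hence $h(y'|T)\le|S|$ and
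$\E\log(1+1/y_j')\le C$. A density $k$ on $\R_+$ that vanishes at infinity satisfies
$\int k\log k\le\log\sup k\le\log\int|k'|$. Apply this to the conditional density of
$y_j$ given all other coordinates. With Jensen's inequality we get
\[
-h(y|s)\le-\sum_{j\in S}h\big(y_j\,\big|\,(y_i)_{i\ne j},s\big)
\le\sum_{j\in S}\E\log(F_j+G_j),
\]
where $F_j=\E[\partial_jW\,|\,s]\ge0$ and $G_j=\E[\,|\partial_j\log\rho|\;|\,s]$.
Since
\[
F_j+G_j\le(1+1/y_j')(1+y_j'F_j)\,u_j(1+G_j/u_j),
\]
it follows that
\[
-h(y|s)\le\sum_{j\in S}\Big(C+\E\,y_j'F_j+\log u_j
+u_j^{-2}\,\E(\partial_j\log\rho)^2\Big).
\]
The points $y$ and $y'$ are independent given $s$, so
$\E\,y_j'F_j=\E\,y_j'\partial_jW$. These terms cancel against
$-\E\la\nabla_yW,y'\ra$ in \eqref{H2}. By \eqref{Ts}, the last term of \eqref{H2} is
at most $H/2+C_K\E|\nabla_s\log\rho|^2$. In the coordinates $x$ we have obtained
\begin{align*}
\frac H2\le{}&C_K\sum_{j\notin S}\E\,x_j^{2-\alpha}(\partial_j\log\rho)^2\\
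&+\sum_{j\in S}\Big(C+\log u_j+u_j^{-2}\,\E(\partial_j\log\rho)^2
+\E\,x_j\partial_jV\Big).
\end{align*}
In view of \eqref{vir}, this is the desired inequality.

\medskip\noindent{\bf Step II. The signs.}
For $x\in\R_+^n$ and $\epsilon\in\{-1,1\}^n$ write
\[
g(\epsilon_1x_1,\dots,\epsilon_nx_n)=\sum_{I\subset[n]}g_I(x)\prod_{i\in I}\epsilon_i .
\]
Parseval's identity gives $\sum_I\mathcal E_+(g_I)=\mathcal E_{S,u}(g)$. By Gross'
inequality on the discrete cube \cite{Gr}, the entropy of $g^2$ with respect to the
signs is at most $2\sum_I|I|g_I^2$. The chain rule and the convexity of entropy
yield
\begin{equation}\label{signs}
\Ent_\mu(g^2)\le\sum_I\Big(\Ent_{\mu_+}(g_I^2)+2|I|\int g_I^2d\mu_+\Big).
\end{equation}

If $j\in I$, then $g_I=0$ on $\{x_j=0\}$. The density of $\mu_+$ is nonincreasing in
$x_j$, so the Cauchy--Schwarz inequality on coordinate lines gives
$\int_{\{x_j\le R\}}g_I^2d\mu_+\le R^2\int(\partial_jg_I)^2d\mu_+$. Therefore
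\[
|I|\int g_I^2d\mu_+\le\int\Big(|S|g_I^2+R^2\sum_{j\in I\setminus S}(\partial_jg_I)^2
+\frac1R\sum_{j\in I}x_jg_I^2\Big)d\mu_+ .
\]
Take $R=2K_0$. By \eqref{vir}, the first two terms contribute at most
$C\mathcal E_+(g_I)$. By \eqref{gibbs} and Lemma~\ref{lem:BN}, the third contributes
at most $\frac12\Ent_{\mu_+}(g_I^2)+\frac12|I|\int g_I^2d\mu_+$. Together with Step~I
this shows that the $I$-th term of \eqref{signs} is at most $C_K\mathcal E_+(g_I)$.
Summing over $I$ finishes the proof. \qed

\end{document}
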